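\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{statement}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tp}{^{\mathrm t}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary proof of the stability criterion\\ for a multidimensional rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Izosimov, the stability of a regular stationary rotation of a free $n$-dimensional rigid body is determined by the intersections of certain parabolas and lines. We give a short proof of this theorem based on linear algebra. It covers all degenerate cases, including tangent parabolas and equal frequencies.
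\end{abstract}

\section{Introduction}

\subsection{Free rigid body in three and more dimensions}
Of the three permanent rotations of an asymmetric free body in $\R^3$, only the one about the intermediate axis is unstable. In $\R^n$, the motion of a free body is described by the equations
\begin{equation}\label{euler}
\dot M=[M,\Omega],\qquad M=J\Omega+\Omega J,
\end{equation}
where $M,\Omega\in\so(n)$ are the angular momentum and the angular velocity, and the mass tensor $J$ is a constant positive-definite symmetric matrix. The question is which equilibria of \eqref{euler} are Lyapunov stable.

\subsection{Known results}
The four-dimensional problem was studied by Birtea, Ca\c{s}u, Ratiu, and Turhan \cite{BCRT} and, for a related Manakov top, by Feh\'er and Marshall \cite{FM}. Spiegler \cite{Sp} found a sufficient condition for stability in even dimensions.

The answer for regular rotations in any dimension is due to Izosimov \cite{I1}, who expressed it in terms of parabolic diagrams. His proof uses the bi-Hamiltonian structure of \eqref{euler} and a general stability theorem for Poisson pencils, extending \cite{I0}. It excludes tangent parabolas from the stability part, and for rotations with equal frequencies the instability part is given as a sketch.

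The restriction on tangency was removed in \cite{I2}, which contains the simplest proof of the stability part known to us. There the equilibrium is shown to be isolated among the matrices with the same spectral curve. This is deduced from an algebro-geometric lemma on matrix polynomials whose spectral curve consists of smooth rational components with intersections of order at most two.

\subsection{The method}
The theorem proved below is thus not new; our contribution is the proof.

For stability, we keep the strategy of \cite{I2} and replace its algebro-geometric lemma by one observation: a certain spectral projector is a rational function without poles, and so is constant. The use of Liouville's theorem for spectral projectors is borrowed from Kato's proof of the Motzkin--Taussky theorem \cite[Chapter II]{Kato}. Tangencies, multiple points, points at infinity, and fixed axes need no separate treatment.

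For instability, we take two eigenvectors of the Lax matrix at a ``bad'' intersection. If the two frequencies involved are different, the product of these eigenvectors gives a growing mode, as with the squared eigenfunctions of soliton theory. If they are equal, we use heteroclinic orbits of nearby rotations, as proposed in \cite{I1} with reference to \cite{FM}. We write these orbits down explicitly by conjugating the equilibrium with a moving reflection. This formula is a real form of the rank-one Darboux transformation, which Leble and Czachor \cite{LC} applied to the related equation $\sqrt{-1}\,\dot U=[H,U^2]$.

No result of the papers just mentioned is used in the proof.

\subsection{Structure of the paper}
The theorem is stated in Section \ref{secMain}. Section \ref{secTools} contains the general tools, and Section \ref{secLax} recalls the Lax representation. Instability is proved in Section \ref{secInst}, and stability in Section \ref{secStab}.

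\section{Main result}\label{secMain}

\subsection{Regular stationary rotations}
As in \cite{I1}, the body is assumed to be asymmetric, that is, $J$ has simple spectrum. We work in an orthonormal eigenbasis of $J$ and write $E$ for the identity matrix.

\begin{definition}
A matrix $M_0=J\Omega_0+\Omega_0J$ is a \emph{regular stationary rotation} if there is a splitting $\R^n=\Pi_1\oplus\dots\oplus\Pi_N$ into coordinate planes and coordinate axes with the following properties. On each plane $\Pi_i$,
\[
J=\begin{pmatrix}a_i&0\\0&b_i\end{pmatrix},\qquad
\Omega_0=\begin{pmatrix}0&\omega_i\\-\omega_i&0\end{pmatrix},\qquad
M_0=\begin{pmatrix}0&m_i\\-m_i&0\end{pmatrix},
\]
where $m_i=(a_i+b_i)\omega_i\neq0$. On each axis $\Pi_i$, we have $J=a_i$ and $\Omega_0=M_0=0$, and we put $\omega_i=0$.
\end{definition}

Clearly $[M_0,\Omega_0]=0$, so $M_0$ is an equilibrium of \eqref{euler}.

\subsection{Parabolic diagrams and the criterion}
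Put
\[
f_i(x,y)=\begin{cases}(x-a_i^2)(x-b_i^2)-m_i^2y&\text{if $\Pi_i$ is a plane},\\ x-a_i^2&\text{if $\Pi_i$ is an axis}.\end{cases}
\]
Thus a plane gives the parabola $y=\chi_i(x)$, where $\chi_i(x)=(x-a_i^2)(x-b_i^2)/m_i^2$, and an axis gives a vertical line.

\begin{definition}
The curves $f_i=0$ form the \emph{parabolic diagram} of $M_0$. An \emph{intersection} is a point $(x,y)\in\C^2$ lying on at least two of them.
\end{definition}

\begin{theorem}\label{main}
Let $M_0$ be a regular stationary rotation of an asymmetric body.
\begin{enumerate}
\item If every intersection in its parabolic diagram is real and has $y>0$, then $M_0$ is Lyapunov stable.
\item If some intersection is non-real or has $y<0$, then $M_0$ is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remY}
No intersection has $y=0$, since the eigenvalues of $J^2$ are distinct. If $y>0$, then the roots $x$ of $f_i(x,y)$ are real. Hence the two cases of the theorem are complementary, and the second one occurs exactly when some intersection has $y\in\C\setminus[0,\infty)$.
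\end{remark}

\begin{remark}
In \cite{I1} the diagram is viewed in $\C\mathrm P^2$, and intersections at infinity are always allowed, so we ignore them. Theorem \ref{main} is therefore Theorem 1 of \cite{I1} with the no-tangency assumption dropped, which is Theorem 2 of \cite{I2}.
\end{remark}

\subsection{Examples}
\begin{example}[Three dimensions]
Let $\Pi_1$ be a plane and $\Pi_2$ an axis. The only intersection has $y=\chi_1(a_2^2)$. This is negative exactly when $a_2$ lies between $a_1$ and $b_1$, which is Euler's result.
\end{example}

\begin{example}[Equal frequencies]\label{exRes}
Let $J=\mathrm{diag}(1,2,3,4)$, $\Pi_1=\langle e_1,e_3\rangle$, $\Pi_2=\langle e_2,e_4\rangle$, and $\omega_1=\omega_2=1$. The intersections are $(7,-3/4)$ and $(-5,21/4)$, so the rotation is unstable. Yet by the spectral formula of \cite{I1}, all eigenvalues of the linearization lie on the imaginary axis. This is why a nonlinear argument is needed in Section \ref{secInst}.
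\end{example}

\section{Hermitian pencils and stability}\label{secTools}

\subsection{Standard facts}
We use two theorems of Lyapunov on an equilibrium of a smooth vector field (see \cite{HS}):
\begin{itemize}
\item it is stable if it is a strict local minimum of a smooth first integral;
\item it is unstable if the linearization has an eigenvalue with positive real part.
\end{itemize}
We also use the resultant (see \cite[Chapter IV]{Lang}). If $f,g\in\C[x,s]$ are monic in $x$, their resultant $r\in\C[s]$ vanishes at $s$ if and only if $f(\cdot,s)$ and $g(\cdot,s)$ have a common root. Moreover, $r=pf+qg$ for some $p,q\in\C[x,s]$.

\subsection{A splitting lemma}
\begin{lemma}\label{split}
Let $H(s)=A+sC$, where $A$ and $C$ are Hermitian matrices, and let
\[
\det(xE-H(s))=f(x,s)\,g(x,s),
\]
where $f,g\in\C[x,s]$ are monic in $x$. Assume that $f(\cdot,s)$ and $g(\cdot,s)$ can have a common root only for real $s\neq0$. Let $U$ be the sum of the eigenspaces of $A$ corresponding to the roots of $f(\cdot,0)$. Then $C(U)\subset U$, and the matrix $f(H(s),s)$ vanishes on $U$ for all $s$.
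\end{lemma}

\begin{proof}
Let $r=pf+qg$ be the resultant. Its roots are real and non-zero. Consider the rational matrix function
\[
P(s)=\frac{q(H(s),s)\,g(H(s),s)}{r(s)}.
\]
Let $s$ be real with $r(s)\ne0$. As a polynomial in $x$, the quotient $qg/r$ equals $1$ at the roots of $f$ and $0$ at the roots of $g$. Since $H(s)$ is Hermitian, $P(s)$ is the orthogonal projector onto the sum of the eigenspaces of $H(s)$ corresponding to the roots of $f$. In particular, $\|P(s)\|\le1$ and $f(H(s),s)P(s)=0$.

Being bounded on the real line, $P$ has no pole at a real point or at infinity. It has no other poles, because $r$ has only real roots. So $P$ is constant and equals $P(0)$, the projector onto $U$. Both assertions follow, since $P(s)$ commutes with $H(s)$.
\end{proof}

\section{Lax representation of the rigid body}\label{secLax}
The relation $M=J\Omega+\Omega J$ gives
\begin{equation}\label{comm}
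[J^2,\Omega]+[M,J]=0.
\end{equation}
Hence \eqref{euler} can be written in Manakov's form \cite{Man}
\[
\frac{\mathrm d}{\mathrm dt}(J^2+zM)=[J^2+zM,\ \Omega+z^{-1}J],\qquad z\neq0,
\]
and the coefficients of the polynomial
\[
\Delta_M(x,z)=\det(xE-J^2-zM)
\]
are first integrals. For a regular stationary rotation, the block of $J^2+zM_0$ on $\Pi_i$ has characteristic polynomial $f_i(x,-z^2)$. Therefore
\begin{equation}\label{curve}
\Delta_{M_0}(x,z)=\prod_{i=1}^N f_i(x,-z^2).
\end{equation}

\section{Proof of Theorem \ref{main}: instability}\label{secInst}
By Remark \ref{remY}, there are indices $j\neq k$ and a common zero $(x,y)$ of $f_j$ and $f_k$ such that $y=-z^2$ with $\Re z>0$. Order the indices so that $\omega_j^2\ge\omega_k^2$. There are four steps:
\begin{enumerate}
\item attach an eigenvector to each of the two curves (Section \ref{secEig});
\item find a growing mode if $\omega_j^2>\omega_k^2$ (Section \ref{secLin});
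\item find a heteroclinic orbit if, in addition, the intersection is real (Section \ref{secHet});
\item pass to the limit $\omega_j^2=\omega_k^2$ (Section \ref{secRes}).
\end{enumerate}

\subsection{Eigenvectors}\label{secEig}
Put $L=J^2+zM_0$ and $B=\Omega_0+z^{-1}J$. Both matrices are block-diagonal. Since $B^2=\Omega_0^2+z^{-2}L$, we have
\begin{equation}\label{square}
L=z^2(B^2+\omega_i^2E)\quad\text{on }\Pi_i\otimes\C.
\end{equation}
Let $i\in\{j,k\}$. Then $x$ is an eigenvalue of the $i$-th block of $L$. The eigenspace is a line, since this block either has size one or has non-zero off-diagonal entries. By \eqref{square}, $B$ preserves this line. So there are a non-zero $v_i\in\Pi_i\otimes\C$ and a number $\beta_i$ with
\[
Lv_i=xv_i,\qquad Bv_i=\beta_iv_i,\qquad \beta_i^2=z^{-2}x-\omega_i^2.
\]
As $v_i^*\Omega_0v_i$ is purely imaginary, $|v_i|^2\Re\beta_i=\Re(z^{-1})\,v_i^*Jv_i>0$. Consequently,
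\begin{equation}\label{sigma}
\sigma:=\beta_k-\beta_j=\frac{\omega_j^2-\omega_k^2}{\beta_j+\beta_k}
\quad\text{has positive real part if }\ \omega_j^2>\omega_k^2.
\end{equation}

\subsection{Distinct frequencies}\label{secLin}
\begin{statement}\label{lin}
The number $\sigma$ is an eigenvalue of the linearization of \eqref{euler} at $M_0$. In particular, $M_0$ is unstable if $\omega_j^2>\omega_k^2$.
\end{statement}

\begin{proof}
The linearization is $D(Y)=[Y,\Omega_0]+[M_0,Z]$, where $JZ+ZJ=Y$. This formula defines $D$ on all complex $n\times n$ matrices, and $D(Y\tp)=D(Y)\tp$.

Choose a non-zero $w\in\Pi_k\otimes\C$ with $w\tp B=\beta_kw\tp$. Then $w\tp L=xw\tp$ by \eqref{square}. The matrix $X=v_jw\tp$ satisfies $[L,X]=0$ and $[X,B]=\sigma X$, that is,
\[
[M_0,X]=-z^{-1}[J^2,X],\qquad [X,\Omega_0]=\sigma X+z^{-1}[J,X].
\]
Take $Y=[J^2,X]$, so that $Z=[J,X]$. By the Jacobi identity and \eqref{comm},
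\begin{align*}
D(Y)&=[[J^2,X],\Omega_0]+[M_0,[J,X]]=[J^2,[X,\Omega_0]]+[J,[M_0,X]]\\
&=\sigma Y+z^{-1}\bigl([J^2,[J,X]]-[J,[J^2,X]]\bigr)=\sigma Y.
\end{align*}
The matrix $X$ is non-zero and lies in the off-diagonal block $(j,k)$. The same holds for $Y$, because $J^2$ has simple spectrum. Hence $Y-Y\tp$ is a non-zero eigenvector of $D$ in $\so(n,\C)$ with eigenvalue $\sigma$.
\end{proof}

\subsection{Heteroclinic orbits}\label{secHet}
\begin{statement}\label{het}
Assume that $(x,y)$ is real, $y<0$, and $\omega_j^2>\omega_k^2$. Let $M_0^-$ be obtained from $M_0$ by changing the signs of the blocks $j$ and $k$. Then \eqref{euler} has a solution which tends to $M_0$ as $t\to-\infty$ and to $M_0^-$ as $t\to+\infty$.
\end{statement}

\begin{proof}
Now $z$ is real, so $v_j,v_k$ can be chosen real, and $\beta_k>\beta_j$ by \eqref{sigma}. Let $u(t)$ be the unit vector in the direction of $e^{-\beta_jt}v_j+e^{-\beta_kt}v_k$. Then $Lu$ and $\dot u+Bu$ are multiples of $u$. Consider the reflection $R=E-2uu\tp$, and put
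\[
M=RM_0R,\qquad \Omega=R\Omega_0R+R\dot R.
\]
Since $R^2=E$ and $[M_0,\Omega_0]=0$, we have $\dot M=[M,R\dot R]=[M,\Omega]$.

It remains to check the second equation in \eqref{euler}. Write $\xi\wedge u=\xi u\tp-u\xi\tp$. Then $u\wedge u=0$, $R\dot R=-2\,\dot u\wedge u$, and $RSR=S-2(Su)\wedge u$ for every $S\in\so(n)$. Therefore
\begin{align*}
M&=M_0-2(M_0u)\wedge u=M_0+2z^{-1}(J^2u)\wedge u=M_0+2z^{-1}[J^2,uu\tp],\\
\Omega&=\Omega_0-2(\Omega_0u+\dot u)\wedge u=\Omega_0+2z^{-1}(Ju)\wedge u=\Omega_0+2z^{-1}[J,uu\tp].
\end{align*}
So $M=J\Omega+\Omega J$, and $M(t)$ is a solution.

As $t\to-\infty$, the vector $u$ tends to a unit vector of $\Pi_k$. Conjugation by the corresponding reflection changes the sign of the $k$-th block of $M_0$ and keeps the other blocks. As $t\to+\infty$, the same happens with the $j$-th block. To get the required solution, apply this construction to the rotation obtained from $M_0$ by changing the sign of the $k$-th block, which has the same parabolic diagram.
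\end{proof}

\subsection{Equal frequencies}\label{secRes}
Let $\omega_j^2=\omega_k^2$. Two vertical lines do not meet, so both $\Pi_j$ and $\Pi_k$ are planes. Put $h_i(\xi)=(\xi+a_ib_i)/(a_i+b_i)$. Then $\omega_i^2\chi_i(\xi)=h_i(\xi)^2-\xi$, whence
\[
\omega_j^2\,(\chi_j-\chi_k)=(h_j-h_k)(h_j+h_k).
\]
This is a non-zero product of real polynomials of degree at most one, so its root $x$ is real. Then $y=\chi_j(x)$ is real, and hence negative. Thus $x$ lies between $a_j^2$ and $b_j^2$, so $x>0$ and $h_j(x)+h_k(x)>0$. It follows that $x$ is a simple root of $\chi_j-\chi_k$.

Let $M_\eps$ be the rotation obtained from $M_0$ by replacing $\omega_j$ with $(1+\eps)\omega_j$. A simple real root persists under small real perturbations. So for small $\eps>0$, the parabolas $j$ and $k$ of $M_\eps$ still have a real intersection with $y<0$. By Proposition \ref{het}, there is an orbit going from $M_\eps$ to $M_\eps^-$.

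As $\eps\to0$, we have $M_\eps\to M_0$ and $M_\eps^-\to M_0^-\neq M_0$. Hence every neighborhood of $M_0$ contains a point whose forward orbit leaves the ball of radius $\frac12\|M_0^--M_0\|$ about $M_0$. So $M_0$ is unstable. Together with Proposition \ref{lin}, this proves the second part of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{main}: stability}\label{secStab}
Assume that all intersections have $y>0$. We show that the joint level set of the first integrals through $M_0$ is finite (Section \ref{secLevel}) and deduce stability (Section \ref{secLyap}).

\subsection{The level set}\label{secLevel}
\begin{statement}\label{level}
Let $M\in\so(n)$ satisfy $\Delta_M=\Delta_{M_0}$. Then $M$ is obtained from $M_0$ by changing the signs of some blocks.
\end{statement}

\begin{proof}
The matrices $J^2$ and $\sqrt{-1}\,M$ are Hermitian. Put $H(s)=J^2+s\sqrt{-1}\,M$ and fix $k$. By \eqref{curve}, the characteristic polynomial of $H(s)$ is $fg$, where
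\[
f=f_k(x,s^2),\qquad g=\prod_{i\neq k}f_i(x,s^2).
\]
A common root of $f$ and $g$ gives an intersection $(x,s^2)$, so it can occur only for real $s\neq0$. Thus Lemma \ref{split} applies, with $U=\Pi_k\otimes\C$, and $M$ preserves $\Pi_k$.

If $\Pi_k$ is an axis, then $M$ vanishes on it. If it is a plane, let $m_k'$ be the upper right entry of the block of $M$ on $\Pi_k$. By the lemma, the block of $H(s)$ is annihilated by $(x-a_k^2)(x-b_k^2)-m_k^2s^2$. It is also annihilated by its characteristic polynomial, which is the same expression with $m_k'$ in place of $m_k$. Subtracting, we get $m_k'=\pm m_k$.
\end{proof}

\subsection{The Lyapunov function}\label{secLyap}
Let $V(M)$ be the sum of the squares of the coefficients of $\Delta_M(x,z)-\Delta_{M_0}(x,z)$. It is a non-negative polynomial first integral, and $V(M_0)=0$. By Proposition \ref{level}, it has only finitely many zeros. So $M_0$ is a strict local minimum of $V$, and $M_0$ is stable. This proves the first part of Theorem \ref{main}. \qed

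\end{document}
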